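# Damped Wave Equations without Lipschitz Inertial Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha>0$ be arbitrary. We study the equation $u_{tt}+2\alpha u_t=u_{xx}+f(u)$ on an interval, with Neumann boundary conditions and a smooth dissipative nonlinearity $f$. Mora and Solà-Morales showed in 1987 that equations of this type need not have an inertial manifold of class $C^1$. We settle the corresponding question for Lipschitz manifolds. For every $\alpha$ we construct an $f\in C^\infty(\mathbb R)$ whose global attractor has no bi-Lipschitz embedding into any Euclidean space. The attractor therefore lies on no finite-dimensional Lipschitz manifold, invariant or not. Embeddings with logarithmic, or any prescribed subpolynomial, distortion can be excluded as well.

## 1. Introduction

Let $\alpha>0$ and let $f\in C^\infty(\mathbb R)$ be *dissipative*, that is, $\limsup_{|s|\to\infty}f(s)/s<0$. Consider the damped wave equation

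$$
\begin{aligned}
u_{tt}+2\alpha u_t&=u_{xx}+f(u), &&0<x<\pi,\\
u_x&=0, &&x=0,\pi .
\end{aligned}\tag{1.1}
$$

It generates a gradient flow on $E=H^1(0,\pi)\times L^2(0,\pi)$. This flow has a compact global attractor $\mathcal A_f$ of finite box-counting dimension [5, 6].

It is natural to ask whether $\mathcal A_f$ lies on an *inertial manifold* in the sense of Foias, Sell and Temam [3]: a finite-dimensional Lipschitz manifold which is positively invariant and attracts solutions exponentially. For the parabolic equation $u_t=u_{xx}+f(u)$ the answer is always yes, because the spectral gaps are unbounded. For (1.1), all but finitely many eigenvalues of a linearization lie on the line $\operatorname{Re}\lambda=-\alpha$.

Mora [9] constructed inertial manifolds when the damping is large compared with the nonlinearity; see [1] for sharp gap conditions. For small damping, Mora and Solà-Morales [10] gave examples without an inertial manifold of class $C^1$. Their obstruction is an orbit which spirals into an equilibrium in infinitely many planes at once, and so has no finite-dimensional tangent space there. Such a spiral can still be a Lipschitz graph (see Section 6). To our knowledge, the Lipschitz case has remained open.

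Attractors without bi-Lipschitz finite-dimensional projections are known for abstract parabolic equations, by work of Eden, Kalantarov and Zelik [2], and for systems with advection, by work of Kostianko and Zelik [8]. These examples use pairs of solutions which approach each other faster than any exponential. That cannot happen in (1.1), which is also well posed backward in time.

In the positive direction, $\mathcal A_f$ is bounded in every Sobolev space [5]. The results of Friz and Robinson [4] and of Hunt and Kaloshin [7] then give the following statement, which we quote only for comparison.

**Theorem A.** *For every $\theta\in(0,1)$ there are $D\in\mathbb N$, $C>0$ and a bounded linear map $\Psi\colon E\to\mathbb R^D$ such that $\|y-z\|\le C|\Psi y-\Psi z|^\theta$ for all $y,z\in\mathcal A_f$.*

Our main result, Theorem 5.1, shows that nothing better holds in general. Call $\varphi\colon(0,\infty)\to[1,\infty)$ *slow* if it is nonincreasing and $r^\theta\varphi(r)\to0$ as $r\to0$, for every $\theta>0$. Examples are $\varphi=1$ and $\varphi(r)=\log(e+1/r)$. We prove that **for every $\alpha>0$ and every slow $\varphi$ there is a smooth dissipative $f$ such that no map $\Psi\colon\mathcal A_f\to\mathbb R^D$, linear or not, satisfies**

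$$
\frac1{M\varphi(\|y-z\|)^M}\le\frac{|\Psi(y)-\Psi(z)|}{\|y-z\|}\le M\varphi(\|y-z\|)^M\qquad(y\ne z),\tag{1.2}
$$

**whatever $D\in\mathbb N$ and $M\ge1$ are.** In particular, (1.1) then has no Lipschitz inertial manifold.

The construction uses a spectral gap to the *left* of the line $\operatorname{Re}\lambda=-\alpha$. We arrange that the linearization at $0$ has two overdamped modes, and hence a plane of solutions decaying faster than $e^{-\alpha t}$. In Sections 3 and 4 we make a family of orbits in the attractor tangent to this plane to arbitrarily high order. In Section 5 a very small change of $f$ gives one of these orbits an impulse, sharply localized in space and time. Once the fast part of the orbit has died out, only the wave created by the impulse is left. Its time translates form a large set of points with comparable mutual distances.

The use of such sets to exclude embeddings is taken from [2] and [11]. Prescribing finite jets by the implicit function theorem is a familiar device in realization problems, see Poláčik [12]. The corrections are placed on smaller and smaller scales, as in the proof of Borel's lemma.

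Throughout, $\|\cdot\|$ is the norm of $E$ and $[u](t)=(u(\cdot,t),u_t(\cdot,t))$ is the state of $u$ at time $t$. The cosine coefficients of a function $F$ are denoted by $F_j$, so that $F=\sum_{j\ge0}F_j\cos jx$.

## 2. Preliminaries

We use the following standard facts (see [5, 6]).

- A solution of (1.1) which is bounded in $E$ as $t\to-\infty$ lies in $\mathcal A_f$.
- The time-$t$ maps are smooth on $E$, and $H^1(0,\pi)$ embeds into $C[0,\pi]$.
- Data whose even $2\pi$-periodic extensions are smooth give smooth solutions.
- If $f$ is globally Lipschitz, a uniformly small change of $f$ causes a small change in $E$ of the solution with given data, on every compact time interval.

### The linear equation

Fix $\alpha>0$. For $\kappa_0\in(1,2/\sqrt3)$ set

$$
\kappa_1=\sqrt{\kappa_0^2-1},\qquad \kappa_j=i\omega_j,\quad\omega_j=\sqrt{j^2-\kappa_0^2}\quad(j\ge2),\qquad\lambda_j^\pm=-\alpha\pm\kappa_j,
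$$

$$
p=-\lambda_0^-,\qquad q=-\lambda_1^-,\qquad d=p-q=\kappa_0-\kappa_1,\qquad a=\kappa_0^2-\alpha^2.
$$

Since $\kappa_1<\kappa_0/2$, we have

$$
\kappa_1<d,\qquad\kappa_0<2d.\tag{2.1}
$$

We fix $\kappa_0$ so that

$$
mq+\lambda_1^+\ne lp\qquad\text{for all integers }m,l\ge1.\tag{2.2}
$$

This excludes only countably many values, because $(m+1)\kappa_1-l\kappa_0$ is a nonconstant analytic function of $\kappa_0$.

Write $\mathcal Lu=u_{tt}+2\alpha u_t-u_{xx}-au$. A solution of $\mathcal Lu=0$ with Neumann conditions will be called a *free wave*. It has the form

$$
u=\sum_{j\ge0}\bigl(A_j^+e^{\lambda_j^+t}+A_j^-e^{\lambda_j^-t}\bigr)\cos jx\tag{2.3}
$$

and satisfies

$$
\|[u](t)\|\le Ce^{\lambda_0^+t}\|[u](0)\|\qquad(t\ge0).\tag{2.4}
$$

Suppose that $\mathcal Lu=F$ for $0\le t\le\tau$. The free waves with the same state as $u$ at $t=0$ and at $t=\tau$ are called *incoming* and *outgoing*. By variation of constants,

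$$
A_j^\pm(\mathrm{out})-A_j^\pm(\mathrm{in})=\pm\frac1{2\kappa_j}\int_0^\tau e^{-\lambda_j^\pm t}F_j(t)\,dt.\tag{2.5}
$$

Let $E_{\rm osc}$ be the space of states $(y,\dot y)\in E$ which contain only the modes $j\ge2$. Put $\zeta_j=\dot y_j-\lambda_j^-y_j$. Since $\omega_j$ is comparable to $j$, the $\ell^2$-norm of $(\zeta_j)_{j\ge2}$ is an equivalent norm on $E_{\rm osc}$. Along a free wave,

$$
\zeta_j(t)=2\kappa_jA_j^+e^{\lambda_j^+t}.\tag{2.6}
$$

### Jets

For $N\ge1$ let $\mathcal P_N$ be the real span of the monomials

$$
\xi^m\cos jx,\qquad 0\le j\le m\le N,\quad j\equiv m\pmod 2.\tag{2.7}
$$

With multiplication modulo $\xi^{N+1}$, this is a finite-dimensional algebra which is invariant under $\partial_x^2$. If $U\in\mathcal P_N$ has constant term $U_0\in\mathbb R$, set

$$
f(U)=\sum_{l=0}^N\frac{f^{(l)}(U_0)}{l!}(U-U_0)^l .
$$

In this way (1.1) becomes an ordinary differential equation on $\mathcal P_N$. The constant term solves the spatially homogeneous equation. Every higher coefficient solves a linear equation whose source depends on the lower ones.

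Consider a smooth family of solutions of (1.1) with parameter $\xi$. If the $N$-jet of its state at $\xi=0$ lies in $\mathcal P_N\times\mathcal P_N$ at one time, then by uniqueness it does so at all times, and it solves this ordinary differential equation.

Let $\mathcal B_N$ be the space of $\mathcal P_N$-valued free waves. The coordinates $b_{m,j}^\pm$ of $b\in\mathcal B_N$ are the coefficients of $\xi^me^{\lambda_j^\pm t}\cos jx$, with $(m,j)$ as in (2.7). For $j\ge2$ they come in complex conjugate pairs. We call the indices

$$
(0,0,+),\qquad(m,1,+),\qquad(m,j,\pm)\ \text{ with }j\ge2
$$

*controlled*, and we denote by $\Pi$ the projection of $\mathcal B_N$ onto the controlled coordinates.

## 3. Description of the connecting orbits

We start from a one-dimensional Schrödinger operator with two prescribed eigenvalues.

**Lemma 3.1.** *There is a $V\in C^\infty(\mathbb R)$ such that*

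1. *$V=\kappa_0^2$ near $+\infty$, and $V$ equals a constant $V_->1+\alpha^2$ near $-\infty$;*
2. *the two lowest eigenvalues of $-d^2/dt^2+V$ in $L^2(\mathbb R)$ are $0$ and $1$.*

The proof is given in the Appendix.

Let $\chi_0>0$ and $\chi_1$ be the corresponding eigenfunctions and put $v_j=e^{-\alpha t}\chi_j$. Then

$$
v_j''+2\alpha v_j'=(V-\alpha^2-j^2)v_j\qquad(j=0,1).\tag{3.1}
$$

Near $+\infty$, the functions $v_0$ and $v_1$ are nonzero multiples of $e^{-pt}$ and $e^{-qt}$. Near $-\infty$, $v_j$ is a multiple of $e^{\mu_jt}$, where $\mu_j=\sqrt{V_--j^2}-\alpha>0$.

Normalize $\int_{\mathbb R}v_0=1$. Then $\gamma(t)=\int_t^\infty v_0$ is a decreasing diffeomorphism of $\mathbb R$ onto $(0,1)$. Define $f_0$ on $(0,1)$ by

$$
f_0(\gamma(t))=\gamma''(t)+2\alpha\gamma'(t).
$$

We have $f_0(s)=as$ near $0$ and $f_0(s)=(V_--\alpha^2)(s-1)$ near $1$. Extend $f_0$ smoothly to $\mathbb R$, so that these formulas hold in full neighborhoods of $0$ and $1$, and $f_0(s)=-s$ for $|s|\ge2$.

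Differentiation gives $f_0'(\gamma)=V-\alpha^2$. By (3.1), $v_1(t)\cos x$ therefore solves the linearization of (1.1) along $\gamma$.

Let $\mathcal F$ be the set of smooth functions which agree with $f_0$ outside $(-\frac12,\frac12)$. If $t_0$ is sufficiently negative, then

$$
u^\xi(x,t)=\gamma(t)+\xi v_1(t)\cos x\qquad(t\le t_0,\ |\xi|\le1)\tag{3.2}
$$

takes values in a subinterval of $(\frac12,\frac32)$ on which $f_0$ is affine. So it solves (1.1) for every $f\in\mathcal F$.

Given $f\in\mathcal F$, we continue $u^\xi$ as a solution to all $t\in\mathbb R$. As it is bounded in the past,

$$
[u^\xi](t)\in\mathcal A_f\qquad\text{for all }t\in\mathbb R,\ |\xi|\le1.\tag{3.3}
$$

Suppose now that

- **(a)** $f(s)=as$ on an open interval $I$ containing $0$;
- **(b)** $0<u^0<1$, and $u^0(t)=c_0e^{-pt}$ for large $t$.

Choose $t_1\ge0$ so large that the formula in (b) holds for $t\ge t_1$ and $3u^0(t_1)\in I$. Let $\bar u^\xi$ be the free wave with the same state as $u^\xi$ at $t_1$. On any compact interval $[t_1,t_2]$ we have $u^\xi=\bar u^\xi$ for small $\xi$. Hence the germ of $\bar u^\xi$ at $\xi=0$ does not depend on $t_1$.

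Denote the coefficients of $\bar u^\xi$ in (2.3) by $A_j^\pm(\xi)$, and their Taylor coefficients at $0$ by $b_{m,j}^\pm$. By Section 2, $b_{m,j}^\pm=0$ unless $j\le m$ and $j\equiv m\pmod2$.

**Definition 3.2.** A function $f\in\mathcal F$ is *admissible* if (a) and (b) hold and $c_1:=b_{1,1}^-\ne0$. It has *order $n$* if, in addition, the free wave

$$
R^\xi=\bar u^\xi-A_0^-(\xi)e^{-pt}-A_1^-(\xi)e^{-qt}\cos x
$$

satisfies $\|[R^\xi](0)\|=O(|\xi|^{n+1})$.

By Taylor's theorem, order $n$ means that all coefficients with $m\le n$ vanish, except possibly $b_{m,0}^-$ and $b_{m,1}^-$. By construction, $f_0$ is admissible and has order $1$.

The coefficients $b_{m,0}^+$ with $m\ge1$ are not among the controlled ones. A conservation law takes care of them.

**Lemma 3.3.** *Let $f$ be admissible and $n\ge1$. Assume that all controlled coefficients with $m\le n$ vanish. Then $b_{m,0}^+=0$ for $m\le n+1$. In particular, $f$ has order $n$.*

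*Proof.* Both $\phi=\partial_tu^\xi$ and $\psi=\partial_\xi u^\xi$ solve $y_{tt}+2\alpha y_t=y_{xx}+f'(u^\xi)y$ with Neumann conditions. It follows that

$$
e^{2\alpha t}\int_0^\pi(\phi\psi_t-\phi_t\psi)\,dx
$$

is independent of $t$. By (3.2) it tends to $0$ as $t\to-\infty$, so it vanishes. Evaluating it at $t_1$, we obtain

$$
\sum_{j\ge0}\kappa_j\Bigl(\lambda_j^-A_j^-(A_j^+)'-\lambda_j^+A_j^+(A_j^-)'\Bigr)\int_0^\pi\cos^2jx\,dx=0 .
$$

We read this as an identity between formal power series in $\xi$. Only finitely many $j$ contribute to each power.

The terms with $j\ge2$ are $O(\xi^{2n+1})$. The term with $j=1$ is $O(\xi^{n+1})$, because $A_1^+=O(\xi^{n+1})$ and $A_1^-=O(\xi)$. Thus

$$
-pA_0^-(A_0^+)'-\lambda_0^+A_0^+(A_0^-)'=O(\xi^{n+1}).
$$

If $b_{m,0}^+$ is the first nonzero coefficient of $A_0^+$, then $m\ge1$ and the left side begins with $-pc_0m\,b_{m,0}^+\xi^{m-1}$. Hence $m\ge n+2$. ∎

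## 4. Contact of arbitrary order

In this section we raise the order of an admissible function by a small perturbation. We first treat a model problem on the unit scale.

Let $Q=(e^{-2p/3},e^{-p/3})$. For $b\in\mathcal B_N$ and $g\in C_c^\infty(Q)$, solve

$$
\mathcal LU=g(U),\qquad0\le t\le1,\tag{4.1}
$$

in $\mathcal P_N$ with incoming wave $b$. Denote the outgoing wave by $S(b,g)$. Clearly $S(b,0)=b$. Put

$$
b^*=e^{-pt}+\xi e^{-qt}\cos x,
$$

and note that $\Pi b^*=0$.

**Lemma 4.1.** *There are a finite-dimensional space $G\subset C_c^\infty(Q)$ and a constant $C$ with the following property. For every $b\in\mathcal B_N$ near $b^*$ there is a $g\in G$ such that $\Pi S(b,g)=0$ and $|g|\le C|\Pi b|$.*

*Proof.* We have

$$
g(b^*)=\sum_{m=0}^N\frac{\xi^m}{m!}\,g^{(m)}(e^{-pt})\,e^{-mqt}\cos^mx .
$$

For $(m,j)$ as in (2.7), the coefficient of $\cos jx$ in $\cos^mx$ is positive. Put $z=(mq+\lambda_j^\pm)/p$. By (2.5) and the substitution $s=e^{-pt}$, the $(m,j,\pm)$-coordinate of $D_gS(b^*,0)g$ is a nonzero multiple of

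$$
\int_Qg^{(m)}(s)\,s^{z-1}\,ds=(-1)^m(z-1)\cdots(z-m)\int_Qg(s)\,s^{z-m-1}\,ds .
$$

For a controlled index, the product in front of the last integral is nonzero. Indeed, it is empty if $m=0$, it is nonzero by (2.2) if $j=1$, and $z$ is not real if $j\ge2$.

Moreover, the numbers $z-m=(\lambda_j^\pm-md)/p$ belonging to different controlled indices are different. For $j\ge2$, the imaginary part determines $j$ and the sign, and the real part then determines $m$. The real ones are $\lambda_0^+/p$ and the strictly smaller numbers $(\lambda_1^+-md)/p$.

Distinct powers of $s$ are linearly independent on $Q$. So the complexification of $\Pi D_gS(b^*,0)$ is surjective, and hence this map itself is onto $\Pi\mathcal B_N$. Choose a subspace $G$ on which it is bijective.

The implicit function theorem gives a smooth map $b\mapsto g(b)\in G$, where $g(b)$ is the unique small solution of $\Pi S(b,g)=0$. By uniqueness, $g(b-\Pi b)=0$. This gives the estimate. ∎

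**Proposition 4.2.** *Let $f$ be admissible of order $n\ge1$, let $N>n$, and let $k\ge1$ satisfy*

$$
(k-1)p\le\max\{0,(n-3)d\}.\tag{4.2}
$$

*Then there are admissible functions $\tilde f$ of order $N$ for which $\|\tilde f-f\|_{C^k}$ is arbitrarily small.*

*Proof.* For large $T$ put $\rho=u^0(T)=c_0e^{-pT}$. Rescale the family by passing from $u^\xi(x,t)$ to

$$
\rho^{-1}u^{\sigma\xi}(x,t+T),\qquad\sigma=(c_0/c_1)e^{-dT}.
$$

Let $b_T\in\mathcal B_N$ be the $N$-jet of the rescaled family of free waves $\bar u$. Its coordinates are

$$
c_0^{-1}(c_0/c_1)^m\,b_{m,j}^\pm\,\exp\bigl((\lambda_j^\pm+p-md)T\bigr).\tag{4.3}
$$

Those with indices $(0,0,-)$ and $(1,1,-)$ equal $1$. The other coordinates of types $(m,0,-)$ and $(m,1,-)$ tend to $0$ as $T\to\infty$.

Every remaining nonzero coordinate has $m\ge n+1$. Lemma 3.3, the parity condition and (2.1) give the following additional information.

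| Index | Restriction | Real part of $\lambda_j^\pm+p-md$ |
|---|---|---|
| $(m,0,+)$ | $m\ge4$ | $2\kappa_0-md<(4-m)d$ |
| $(m,1,+)$ | $m\ge3$ | $\kappa_0+\kappa_1-md<(3-m)d$ |
| $(m,j,\pm)$, $j\ge2$ | $m\ge2$ | $\kappa_0-md<(2-m)d$ |

All these real parts are negative and smaller than $(3-n)d$. Therefore $b_T\to b^*$, and

$$
|\Pi b_T|\le Ce^{-\beta T}\qquad\text{for some }\beta>\max\{0,(n-3)d\}.
$$

Let $g_T\in G$ correspond to $b_T$ by Lemma 4.1, and define

$$
\tilde f(s)=f(s)+\rho\,g_T(s/\rho).
$$

Since $G$ is finite-dimensional, (4.2) yields

$$
\|\tilde f-f\|_{C^k}\le C\rho^{1-k}e^{-\beta T}\to0 .
$$

For large $T$ we have $\tilde f\in\mathcal F$, and (a) holds on a smaller interval.

We now follow the family belonging to $\tilde f$. For large $T$ we have $u^0(t)\ge\rho$ for all $t\le T$. So the jets are unchanged up to time $T$.

During the next unit of time, the rescaled $N$-jet solves (4.1) with $g=g_T$ and incoming wave $b_T$. Its constant term stays close to $e^{-pt}$.

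The outgoing wave $S(b_T,g_T)$ is close to $b^*$, and its controlled coordinates vanish. In particular its constant term is $ce^{-pt}$ with $c$ close to $1$. For $t\ge1$ this term is positive and lies below $Q$, so the perturbation does not act again.

Thus $\tilde f$ is admissible, and $S(b_T,g_T)$ is the rescaled $N$-jet of its family of free waves. By Lemma 3.3, $\tilde f$ has order $N$. ∎

## 5. Nonexistence of inertial manifolds

We come to the main result.

**Theorem 5.1.** *Let $\alpha>0$ and let $\varphi$ be slow. There are a function $f\in C^\infty(\mathbb R)$ with $f(s)=-s$ for $|s|\ge2$, a constant $K\ge1$, numbers $r_k\to0$ and finite sets $X_k\subset\mathcal A_f$ such that*

$$
\#X_k\ge\bigl(k\varphi(r_k)\bigr)^k,\qquad\|y\|<Kr_k,\qquad\|y-z\|>r_k\quad(y,z\in X_k,\ y\ne z).\tag{5.1}
$$

*Consequently, no neighborhood of $0$ in $\mathcal A_f$ admits a map into a space $\mathbb R^D$ which satisfies (1.2). In particular, $\mathcal A_f$ is contained in no finite-dimensional Lipschitz submanifold of $E$, and (1.1) has no Lipschitz inertial manifold.*

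The sets $X_k$ are produced one at a time by the following result.

**Proposition 5.2.** *There is a constant $K\ge1$, depending only on $\alpha$ and $\kappa_0$, with the following property. Let $k\ge1$ and $\delta>0$, and let $f$ be admissible of order $n$, where*

$$
(n-3)d\ge(3k+7)p.\tag{5.2}
$$

*Then there are an admissible $\tilde f$ of order $n$ with $\|\tilde f-f\|_{C^k}<\delta$, a parameter $\xi$, a number $r\in(0,1/k)$, and finitely many times $\tau_i$, at least $(k\varphi(r))^k$ in number, such that the solution $u^\xi$ belonging to $\tilde f$ satisfies*

$$
\begin{gathered}
\|[u^\xi](\tau_i)\|<Kr,\qquad\|[u^\xi](\tau_i)-[u^\xi](\tau_l)\|>r\quad(i\ne l),\\
|u^\xi|<2\quad\text{for }t\le\max_i\tau_i .
\end{gathered}\tag{5.3}
$$

*Proof.* The argument has five steps.

*Step 1: an orbit close to the fast plane.* Take $\xi$ small with $c_1\xi<0$. Define $T$, $h$ and $\varepsilon$ by

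$$
h=A_0^-(\xi)e^{-pT}=-2A_1^-(\xi)e^{-qT},\qquad\varepsilon=h^{3k+6}.
$$

Then $|\xi|$ is comparable to $e^{-dT}$ and $h$ is comparable to $e^{-pT}$. In particular $h\to0$ as $\xi\to0$.

By (2.4), (2.1) and (5.2), uniformly for $t_1\le t\le T$,

$$
e^{pt}\|[R^\xi](t)\|\le C|\xi|^{n+1}e^{2\kappa_0T}=o\bigl(e^{-(n-3)dT}\bigr)=o(\varepsilon h).
$$

Also $|A_1^-|e^{-qt}\le\frac12A_0^-e^{-pt}$ for $t\le T$. Hence, for small $\xi$, we have $0<\bar u^\xi<2c_0e^{-pt}$ on $[t_1,T]$, and $u^\xi=\bar u^\xi$ there. Together with (3.2) and continuity in $\xi$ on $[t_0,t_1]$, this gives

$$
0<u^\xi<2\qquad(t\le T).\tag{5.4}
$$

Furthermore,

$$
\bigl\|h^{-1}[u^\xi](T)-[v^*](0)\bigr\|\le\varepsilon h,\qquad v^*=e^{-pt}-\tfrac12e^{-qt}\cos x.\tag{5.5}
$$

From here on, all constants depend only on $\alpha$ and $\kappa_0$ unless they carry a subscript $k$. We always take $h$ sufficiently small.

*Step 2: the impulse.* On $[0,\pi]\times[0,\infty)$ the function $v^*$ has a negative minimum $-\mu$. It is attained only at $(0,t_*)$, where $t_*=d^{-1}\log(2p/q)>0$. At this point the gradient of $v^*$ vanishes and its Hessian is positive definite.

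Fix $\tau>t_*$ such that $|v^*|\le\mu/4$ for $t\ge\tau$. Fix also $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Put

$$
g_h(s)=h^{-3/2}\chi\bigl((s+\mu)/h^2\bigr),\qquad F^h=g_h(v^*).
$$

Then $F^h\ge0$ is supported in $\{x+|t-t_*|\le Ch\}$, and

$$
ch^{1/2}\le\iint F^h\,dx\,dt\le Ch^{1/2},\qquad\int_0^\tau\|F^h(t)\|_{L^2}\,dt\le C.\tag{5.6}
$$

For $g\in C_c^\infty(-2\mu,-\mu/2)$, let $\psi[g]$ solve $\mathcal L\psi=g(v^*)$ on $[0,\tau]$ with zero initial state. For $j=0,1$, let $\ell_j(g)$ be the coefficient $A_j^+$ of its outgoing wave. By (2.5), $\ell_j(g)$ is a fixed positive multiple of

$$
\iint e^{-\lambda_j^+t}\cos jx\;g(v^*)\,dx\,dt .
$$

We claim that $\ell_0$ and $\ell_1$ are linearly independent. Since

$$
e^{2\alpha t}v_t^*=-pe^{-\lambda_0^+t}+\tfrac q2e^{-\lambda_1^+t}\cos x,
$$

their span contains the functional

$$
\ell(g)=\iint e^{2\alpha t}v_t^*\,g(v^*)\,dx\,dt=2\alpha\iint e^{2\alpha t}\,\Gamma(v^*)\,dx\,dt,\qquad\Gamma(s)=\int_s^\infty g .
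$$

Here we integrated by parts in $t$, using $\Gamma(v^*)=0$ at $t=0$ and $t=\tau$.

The second expression shows that $\ell(g_h)>0$. The first shows that $\ell(g_h)\le Ch\,\ell_0(g_h)$, because $|v_t^*|\le Ch$ on the support of $F^h$. Both statements hold for all small $h$. So $\ell_0\ne0$ and $\ell$ is not a multiple of $\ell_0$, which proves the claim.

Fix $g^0,g^1\in C_c^\infty(-2\mu,-\mu/2)$ with $\ell_i(g^j)=\delta_{ij}$.

*Step 3: removal of the two slow components.* For $\eta\in[-1,1]^2$ put $g=g_h+\eta_0g^0+\eta_1g^1$. Let $v$ solve

$$
\mathcal Lv=\varepsilon g(v),\qquad[v](0)=h^{-1}[u^\xi](T).
$$

We have $|g|\le Ch^{-3/2}$ and $|g'|\le Ch^{-7/2}$. By Duhamel's formula and (5.5), $\|[v-v^*]\|\le C\varepsilon h^{-3/2}$ on $[0,\tau]$. It follows that

$$
|g(v)-g(v^*)|\le C\varepsilon h^{-5}\le Ch .
$$

A second application of Duhamel's formula gives

$$
\bigl\|[v-v^*-\varepsilon\psi[g]](t)\bigr\|\le C\varepsilon h\qquad(0\le t\le\tau).\tag{5.7}
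$$

So the outgoing wave $\bar v$ of $v$ has the coefficients

$$
A_j^+=\varepsilon\bigl(\eta_j+\ell_j(g_h)+e_j(\eta)\bigr)\qquad(j=0,1),
$$

where $e_j$ is continuous, $|e_j|\le Ch$ and $|\ell_j(g_h)|\le Ch^{1/2}$. By Brouwer's fixed point theorem there is an $\eta$ for which $A_0^+=A_1^+=0$. It satisfies $|\eta|\le Ch^{1/2}$. We fix this $\eta$.

By (5.6) and Duhamel's formula, the state of $\psi[g_h]$ is bounded in $E$, uniformly in $h$. Thus (5.7), (2.5) and (2.6) give

$$
\bar v=(1+O(\varepsilon))e^{-pt}-\bigl(\tfrac12+O(\varepsilon)\bigr)e^{-qt}\cos x+\varepsilon w.\tag{5.8}
$$

Here $w$ is a free wave in $E_{\rm osc}$ with coordinates $\zeta_j(t)=e^{\lambda_j^+t}(Z_j+Z_j')$, where

$$
Z_j=\frac2\pi\iint e^{-\lambda_j^+t}\cos jx\;F^h\,dx\,dt,\qquad\|Z\|_{\ell^2}\le C,\qquad\|Z'\|_{\ell^2}\le Ch^{1/2}.\tag{5.9}
$$

For $t\ge\tau$ we obtain $|\bar v|\le\mu/4+C\varepsilon<\mu/2$. Hence $g(\bar v)=0$, and $v=\bar v$ for all $t\ge\tau$. Note also that $|v|\le2$ for all $t\ge0$.

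*Step 4: the new nonlinearity.* Define

$$
\tilde f(s)=f(s)+h\varepsilon\,g(s/h).
$$

Then

$$
\|\tilde f-f\|_{C^k}\le C_kh^{1-k}\,\varepsilon\,h^{-3/2-2k}=C_kh^{11/2}<\delta .
$$

The perturbation has compact support in $(-\frac12,0)$. It therefore changes neither $u^0$ nor the germ of the family $\bar u^\xi$ at $0$. So $\tilde f$ is admissible of order $n$.

By (5.4), the solution $u^\xi$ selected in Step 1 is unchanged for $t\le T$. Since $hv$ takes values in $I$, its continuation for $\tilde f$ is

$$
u^\xi(x,T+t)=h\,v(x,t)\qquad(t\ge0).
$$

In particular $|u^\xi|<2$ at all times.

*Step 5: separation of the time translates.* Let $J=\lfloor c_*/h\rfloor$. We choose $c_*>0$ so small that $jx\le1$ and $\omega_j|t-t_*|\le1$ on the support of $F^h$, for $2\le j\le J$. By (5.6) and (5.9),

$$
|Z_j|\ge\operatorname{Re}\bigl(e^{i\omega_jt_*}Z_j\bigr)\ge ch^{1/2}\qquad(2\le j\le J).
$$

For $2\pi/J\le\sigma\le1$ we have $\bigl|\sum_{j=1}^J\cos j\sigma\bigr|\le\pi/\sigma\le J/2$. Since $|\omega_j-j|\le2/j$, this implies

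$$
\sum_{j=2}^J(1-\cos\omega_j\sigma)\ge\frac J2-C\log J\ge\frac J4 .
$$

Put $\sigma_i=2\pi i/J$ for $1\le i\le J/(2\pi)$. For $i\ne l$ we conclude that

$$
\sum_{j\ge2}|Z_j|^2\bigl|e^{\lambda_j^+\sigma_i}-e^{\lambda_j^+\sigma_l}\bigr|^2\ge2e^{-2\alpha}\sum_{j=2}^J|Z_j|^2\bigl(1-\cos\omega_j(\sigma_i-\sigma_l)\bigr)\ge c.\tag{5.10}
$$

Define $T'$ by $e^{-\kappa_1T'}=\varepsilon h$. For small $h$ we have $T'\ge\tau$. At the times $T'+\sigma_i$, the first two terms of (5.8) have states of norm at most

$$
Ce^{-qT'}=Ch\,\varepsilon e^{-\alpha T'} .
$$

By (5.9) and (5.10), the states of $\varepsilon w$ at these times have norms at most $C\varepsilon e^{-\alpha T'}$ and mutual distances at least $c\varepsilon e^{-\alpha T'}$.

Now set $\tau_i=T+T'+\sigma_i$ and observe that

$$
h\varepsilon e^{-\alpha T'}=h^\nu,\qquad\nu=(3k+7)q/\kappa_1 .
$$

Thus (5.3) holds with $r=c'h^\nu$, for suitable constants $c'$ and $K$.

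The number of times $\tau_i$ is at least $c/h$. Since $\varphi$ is slow, $(k\varphi(c'h^\nu))^k=o(1/h)$ as $h\to0$. So all the requirements are met when $\xi$ is small enough. ∎

*Proof of Theorem 5.1.* Choose integers $1=n_0<n_1<n_2<\cdots$ such that $(n_k-3)d\ge(3k+7)p$ for $k\ge1$. We construct admissible functions $f_k$ of order $n_k$, starting from $f_0$ and $\delta_1=\frac12$.

Suppose that $f_{k-1}$ and $\delta_k$ are given. Condition (4.2) holds with $n=n_{k-1}$. So Proposition 4.2 provides an admissible function of order $n_k$ within $\delta_k/2$ of $f_{k-1}$ in $C^k$. We apply Proposition 5.2 to that function with $\delta=\delta_k/2$. This gives $f_k$ with

$$
\|f_k-f_{k-1}\|_{C^k}<\delta_k,
$$

together with a parameter $\xi_k$, a number $r_k<1/k$ and finitely many times for which (5.3) holds.

The inequalities in (5.3) are strict, and the solution $u^{\xi_k}$ for $t\le t_0$ is the same for all members of $\mathcal F$. We can therefore choose $\delta_{k+1}\le\delta_k/2$ so small that (5.3) persists, with the same data, for every $f\in\mathcal F$ satisfying $\sup|f-f_k|\le2\delta_{k+1}$.

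The differences $f_k-f_0$ converge in every $C^l$. The limit $f$ of the $f_k$ lies in $\mathcal F$ and satisfies $\sup|f-f_k|\le2\delta_{k+1}$ for all $k$. Let $X_k$ be the set of states in (5.3) at stage $k$, computed for $f$. By (3.3), $X_k\subset\mathcal A_f$. This proves (5.1).

Suppose that $\Psi$ satisfies (1.2) on a neighborhood of $0$ in $\mathcal A_f$. For large $k$ this neighborhood contains $X_k$. Put $L=M\varphi(r_k)^M$. The points of $\Psi(X_k)$ are at least $r_k/L$ apart and lie in a ball of radius $2KLr_k$. Comparing volumes, we get

$$
\bigl(k\varphi(r_k)\bigr)^k\le\#X_k\le(1+4KL^2)^D\le(5KM^2)^D\varphi(r_k)^{2MD}.
$$

This is false for large $k$.

Finally, a finite-dimensional Lipschitz submanifold containing $\mathcal A_f$ would have a bi-Lipschitz chart around $0$. Such a chart satisfies (1.2), so no such manifold exists. ∎

## 6. Final remarks

**Other domains.** Rescaling $x$ and $t$ transfers Theorem 5.1 to every bounded interval. It also covers $\epsilon u_{tt}+u_t=u_{xx}+f(u)$ for each $\epsilon>0$, with $f$ depending on $\epsilon$. Even extension gives the result for periodic boundary conditions. Solutions which depend on one variable only give it on rectangular tori, and on cylinders $(0,\pi)\times\Omega$ with Neumann conditions, in every dimension.

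**Other nonlinearities.** Let $f_*$ be any smooth dissipative function, for instance $s-s^3$, and let $s_*$ be a zero of $f_*$. The phenomenon can be produced by a uniformly small change of $f_*$ in an arbitrarily small neighborhood of $s_*$.

To see this, take $\sigma>0$ small and apply Theorem 5.1 with the slow function $r\mapsto\varphi(\sigma r)$. Using a cut-off function, choose a smooth $\hat f$ such that

$$
\hat f(s)=\sigma f\bigl((s-s_*)/\sigma\bigr)\quad\text{for }|s-s_*|\le2\sigma,\qquad\hat f(s)=f_*(s)\quad\text{for }|s-s_*|\ge3\sigma .
$$

Since $|f-f_0|\le1$, we have $|\hat f-f_*|\le C\sigma$. By the last condition in (5.3), the functions $s_*+\sigma u^{\xi_k}$ solve the equation for $\hat f$ up to the last time used at stage $k$. They are bounded in the past, so $(s_*,0)+\sigma X_k\subset\mathcal A_{\hat f}$.

**Why a single spiral is not enough.** Let $\zeta_j(t)=e^{(-\alpha+i\omega_j)t}Z_j$, where $\sum_j\omega_j^2|Z_j|^2<\infty$ and $Z_l\ne0$ for some $l$. For $s<t$,

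$$
\|\zeta(t)-\zeta(s)\|_{\ell^2}\le C\bigl(e^{-\alpha s}-e^{-\alpha t}\bigr)\le C'|\zeta_l(t)-\zeta_l(s)| .
$$

So the spiral is a Lipschitz graph over a subset of one plane, even if infinitely many modes are present. This is why the construction needs infinitely many orbits, with unbounded frequencies.

**What is not covered.** The corrections to $f_0$ accumulate at $0$, and the resulting $f$ is not analytic. We make no claim about analytic nonlinearities, such as the cubic or the sine function. We also make no claim about Dirichlet conditions, for which the homogeneous connecting orbit of Section 3 is not available.

## 7. Appendix

*Proof of Lemma 3.1.* Choose smooth functions $w$ and $\vartheta$ with values in $[0,1]$ such that

- $w$ is supported in $[0,\frac32]$ and equals $1$ on $[\frac14,\frac54]$;
- $\vartheta=1$ on $(-\infty,-1]$ and $\vartheta=0$ on $[0,\infty)$.

For $c\ge\pi^2/3$ put $W_c=4\pi^2\alpha^2\vartheta-cw$. The operator $-d^2/dt^2+W_c$ has essential spectrum $[0,\infty)$. Let $e_0(c)\le e_1(c)\le0$ be its first two min-max values. They are continuous in $c$, and they are eigenvalues whenever they are negative. Test functions supported in $[\frac14,\frac54]$ show that

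$$
-c\le e_0(c)\le e_1(c)\le-c+4\pi^2.\tag{7.1}
$$

We first check that $e_0(c)<0$. Take the test function which vanishes for $t\le\frac14$, equals $\sin\frac\pi2(t-\frac14)$ on $[\frac14,\frac54]$, and equals $e^{-\delta(t-5/4)}$ for $t\ge\frac54$. On it the quadratic form is at most

$$
\tfrac12\bigl(\tfrac{\pi^2}4-c\bigr)+\tfrac\delta2,
$$

which is negative for small $\delta>0$.

Next, $e_1(\pi^2/3)=0$. Indeed, every $\phi\in H^1(\mathbb R)$ with mean zero on $[0,\frac32]$ satisfies

$$
\int_{\mathbb R}(\phi')^2\ge\frac{4\pi^2}9\int_0^{3/2}\phi^2\ge\frac{\pi^2}3\int_{\mathbb R}w\phi^2 .
$$

So the form is nonnegative on a subspace of codimension one.

The continuous function $e_1/e_0$ thus vanishes at $c=\pi^2/3$. By (7.1) it tends to $1$ as $c\to\infty$. Choose $c$ with $e_1/e_0=\kappa_1^2/\kappa_0^2$, put $s=e_1-e_0\in(0,4\pi^2]$, and define

$$
V(t)=\frac{W_c(t/\sqrt s)-e_0}{s}.
$$

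The two lowest eigenvalues of $-d^2/dt^2+V$ are $0$ and $1$. Near $+\infty$,

$$
V=-e_0/s=(1-\kappa_1^2/\kappa_0^2)^{-1}=\kappa_0^2 .
$$

Near $-\infty$,

$$
V=\kappa_0^2+4\pi^2\alpha^2/s>1+\alpha^2 .
$$

The lemma follows. ∎

## References

1. V. V. Chepyzhov, A. Kostianko and S. Zelik, *Inertial manifolds for the hyperbolic relaxation of semilinear parabolic equations*, Discrete Contin. Dyn. Syst. Ser. B **24** (2019), 1115–1142.
2. A. Eden, V. K. Kalantarov and S. V. Zelik, *Counterexamples to regularity of Mañé projections in the theory of attractors*, Russian Math. Surveys **68** (2013), 199–226.
3. C. Foias, G. R. Sell and R. Temam, *Inertial manifolds for nonlinear evolutionary equations*, J. Differential Equations **73** (1988), 309–353.
4. P. K. Friz and J. C. Robinson, *Smooth attractors have zero "thickness"*, J. Math. Anal. Appl. **240** (1999), 37–46.
5. J.-M. Ghidaglia and R. Temam, *Attractors for damped nonlinear hyperbolic equations*, J. Math. Pures Appl. **66** (1987), 273–319.
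6. J. K. Hale, *Asymptotic Behavior of Dissipative Systems*, Amer. Math. Soc., Providence, 1988.
7. B. R. Hunt and V. Yu. Kaloshin, *Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces*, Nonlinearity **12** (1999), 1263–1275.
8. A. Kostianko and S. Zelik, *Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions*, Commun. Pure Appl. Anal. **17** (2018), 285–317.
9. X. Mora, *Finite-dimensional attracting invariant manifolds for damped semilinear wave equations*, in: Contributions to Nonlinear Partial Differential Equations II, Pitman Res. Notes Math. **155**, Longman, 1987, 172–183.
10. X. Mora and J. Solà-Morales, *Existence and non-existence of finite-dimensional globally attracting invariant manifolds in semilinear damped wave equations*, in: Dynamics of Infinite Dimensional Systems, Springer, 1987, 187–210.
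11. E. J. Olson and J. C. Robinson, *Almost bi-Lipschitz embeddings and almost homogeneous sets*, Trans. Amer. Math. Soc. **362** (2010), 145–168.
12. P. Poláčik, *Complicated dynamics in scalar semilinear parabolic equations in higher space dimension*, J. Differential Equations **89** (1991), 244–271.
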